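\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\M{\mathcal{M}}
\def\B{\mathfrak{B}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\begin{center}
{\Large \bf Periods of the shift and of mutations in a $2$-Calabi-Yau triangulated category}
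\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\C$ be a Hom-finite $2$-Calabi-Yau triangulated category over $\CC$ which has a basic cluster tilting object $T$ with $n$ indecomposable summands. We prove that if $T$ is periodic under the shift, then some power $[k]$ with $1\le k\le c(n)$ fixes every rigid object and every cotorsion pair, where $c(n)$ depends on $n$ alone. No enhancement of $\C$ and no condition on the quiver of $\End(T)$ is needed. The proof realizes the shift as the tropicalization of a volume preserving birational transformation of an $n$-dimensional torus, and then uses the boundedness of Fano varieties. As applications, we bound the orders of periodic mutations of cotorsion pairs, the periods of $Y$-systems, and the orders of all finite subgroups of cluster modular groups, in terms of the rank.
\end{abstract}

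\textbf{Key words.} Calabi-Yau triangulated category; Cluster tilting object; Cotorsion pair; Mutation; Periodicity; Cluster modular group; Fano variety.
\medskip

\textbf{Mathematics Subject Classification.} 18G80; 16G20; 13F60; 14E30

\section{Introduction}

Let $\C$ be a triangulated category with shift functor $[1]$. A pair $(\X,\Y)$ of subcategories is a cotorsion pair if
\begin{enumerate}
\item $\Ext^1(X,Y)=0$ for all $X\in\X$ and $Y\in\Y$; and
\item each $C\in\C$ lies in a triangle $X\to C\to Y[1]\to X[1]$ with $X\in\X$ and $Y\in\Y$.
\end{enumerate}
The intersection $\X\cap\Y$ is its core. The t-structures are the cotorsion pairs with zero core, and the cluster tilting subcategories are those with $\X=\Y$ \cite{IY,KR}.

For a $2$-Calabi-Yau category with a cluster tilting object, Zhou and Zhu \cite{ZZ1} classified the cotorsion pairs in terms of their cores. They also studied the mutation of a cotorsion pair with respect to a summand $D$ of its core \cite{ZZ1,ZZ2}. For $D=0$ this operation is the shift. In general it is the shift of the subfactor category ${}^\perp(D[1])/D$ of Iyama and Yoshino. Unlike the exchange of one summand of a cluster tilting object, it need not be an involution \cite[Remark 5.8]{ZZ1}. This raises the question of which finite orders a mutation can have, or equivalently, which periods the shift of such a category can have.

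The same question is familiar from cluster algebras. There the shift corresponds to the Donaldson-Thomas transformation \cite{KS,Nag,GS}, and its periodicity underlies Zamolodchikov periodicity. Periods have been found for cluster categories of Dynkin type \cite{FZ1,BMRRT}, for products of two Dynkin diagrams \cite{Ke}, for Grassmannians \cite{JKS} and for certain double Bott-Samelson cells \cite{SW}. In each case the period is read off from Lie-theoretic data. Mizuno \cite{Mi} gives necessary conditions for the periodicity of general $Y$-systems, and Ishibashi \cite{Is} studies fixed points of finite subgroups of cluster modular groups. To our knowledge, no bound on the period valid for all categories, or all quivers, of a given rank was known. Such a bound is not a matter of counting: for fixed rank the algebra $\End(T)$ can have arbitrarily large dimension and arbitrarily many arrows.

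In this paper we prove that a uniform bound exists.

\begin{thm}\label{intro}
For every $n$ there is an integer $c(n)$ with the following property. Let $\C$ be a Hom-finite $2$-Calabi-Yau triangulated category over $\CC$, and let $T$ be a basic cluster tilting object with $n$ indecomposable summands. If $T[m]\cong T$ for some $m>0$, then there is $k$ with $1\le k\le c(n)$ such that $[k]$ fixes every rigid object and every cotorsion pair of $\C$.
\end{thm}

The category need not be algebraic, its quiver may have loops and $2$-cycles, and $T[1]$ need not be reachable from $T$ by mutations. So $\C$ need not come with a cluster algebra. In its place we attach to $\End(T)$ a birational transformation $\Phi$ of $(\CC^*)^n$. We show that $\Phi$ preserves the logarithmic volume form up to sign, that its tropicalization describes the shift on indices of rigid objects, and that it has finite order exactly when $T$ is periodic. The bound then comes from Birkar's theorem on Fano varieties \cite{Bi}. The same constant bounds the order of every finite subgroup of a cluster modular group of rank $n$.

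We use several ideas of others. The construction of $\Phi$ by conjugation in a motivic Hall algebra follows Kontsevich-Soibelman \cite{KS}, Nagao \cite{Nag} and Bridgeland \cite{Br}, who treat quivers with potential. It rests on theorems of Joyce \cite{Jo}, and a formula of Palu \cite{Pa} makes it available for every $\C$. Its effect on cluster characters is modelled on the twist of Geiss-Leclerc-Schr\"oer \cite{GLS}. On the geometric side, Moraga \cite[Theorem 2]{Mo} proved that a finite group of automorphisms of a log Calabi-Yau pair has a subgroup of bounded index acting trivially on the dual complex. Once the birational action has been made regular (Lemma \ref{model}), Theorem \ref{finite} is a case of his result. We include a direct proof of this case, in the style of \cite{Mo} and \cite{PS}.

The results have three limitations. The constant $c(n)$ is not explicit. We do not bound the period of a single periodic rigid object when the shift is not periodic. We also do not settle the other natural problem on mutation raised in \cite{ZZ1}, the connectedness of the exchange graph; in particular, we do not decide whether this graph is connected whenever $T[1]$ is reachable from $T$.

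The paper is organized as follows. Section 2 collects facts on cotorsion pairs and indices. In Section 3 we construct $\Phi$ (Theorem \ref{realize}). Section 4 treats finite groups of volume preserving transformations (Theorem \ref{finite}). In Section 5 we prove Theorem \ref{intro}, together with some equivalent forms of periodicity. Section 6 contains the applications to mutations of cotorsion pairs and to cluster modular groups.

\section{Preliminaries}

Throughout, $\C$ is a Hom-finite Krull-Schmidt triangulated category over $\CC$. We assume that it is $2$-Calabi-Yau, so that $\Hom(X,Y)$ is naturally dual to $\Hom(Y,X[2])$. An object $X$ is rigid if $\Ext^1(X,X)=0$. We fix a basic cluster tilting object $T=T_1\oplus\cdots\oplus T_n$.

For a rigid object $I$, put $\C_I={}^\perp(I[1])/I$. By \cite[Section 4]{IY}, this is a $2$-Calabi-Yau triangulated category. Its rigid objects, and its cluster tilting objects, correspond to those of $\C$ which contain $I$ as a summand.

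\begin{thm}\label{ZZ}\emph{\cite[Theorems 3.10 and 4.4]{ZZ1}}
The category $\C_I$ is a finite direct sum of indecomposable triangulated subcategories $\C_j$, $j\in J$, each of which contains a nonzero rigid object. The cotorsion pairs with core $\add I$ are the preimages of the pairs $(\bigoplus_{j\in J'}\C_j,\bigoplus_{j\notin J'}\C_j)$, where $J'\subset J$.
\end{thm}

\begin{cor}\label{pairs}
If $X[k]\cong X$ for all rigid objects $X$, then $[k]$ fixes every cotorsion pair.
\end{cor}

\begin{proof}
Let $(\X,\Y)$ be a cotorsion pair. Its core is rigid, so $(\X[k],\Y[k])$ has the same core. Both pairs are therefore given by subsets of the same set $J$. Since $\X$ and $\X[k]$ contain the same rigid objects, the two subsets agree.
\end{proof}

Put $A=\End(T)$ and $F=\Hom(T,-)$. The functor $F:\C\to\modu A$ is full and dense \cite{KR}. The indecomposable projective and injective modules are $P_i=FT_i$ and $I_i=F(T_i[2])$, and $S_i$ denotes the corresponding simple module. We write $\hom$ and $\ext$ for the dimensions of $\Hom_A$ and $\Ext^1_A$.

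Let $N=K_0(\modu A)=\ZZ^n$, and write $[L]\in N$ for the dimension vector of a module $L$. The split Grothendieck group of $\add T$ is identified with the dual lattice $N^*$ by $\langle [T_i],[S_j]\rangle=\delta_{ij}$. Each object $X$ lies in a triangle
$$T^1\to T^0\to X\to T^1[1],\qquad T^0,T^1\in\add T,$$
and its index is $\ind X=[T^0]-[T^1]\in N^*$.

\begin{thm}\label{known}
\begin{itemize}
\item[$1.$] \emph{\cite{DK}} Rigid objects with the same index are isomorphic, and all basic cluster tilting objects have $n$ indecomposable summands.
\item[$2.$] \emph{\cite[Lemma 3.3 and Theorem 3.4]{Pa}} There is a skew-symmetric bilinear form $\beta$ on $N$ such that, for all modules $L,L'$,
$$\beta([L],[L'])=\hom(L,L')-\ext(L,L')-\hom(L',L)+\ext(L',L).$$
Define $p:N\to N^*$ by $\langle p(d),e\rangle=\beta(d,e)$. Then, for all $X\in\C$,
\begin{equation}\label{palu}
\ind X[-1]+\ind X=p([FX]).
\end{equation}
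\end{itemize}
\end{thm}

\begin{lem}\label{AR}
For $X\in\C$ and $L\in\modu A$ we have
$$\langle\ind X,[L]\rangle=\hom(FX,L)-\hom(L,F(X[1])).$$
\end{lem}

\begin{proof}
The triangle defining the index gives exact sequences
$$FT^1\to FT^0\to FX\to0,\qquad 0\to F(X[1])\to F(T^1[2])\to F(T^0[2]).$$
For $T'\in\add T$, the space $\Hom_A(L,F(T'[2]))$ is naturally dual to $\Hom_A(FT',L)$. So the map $\Hom_A(FT^0,L)\to\Hom_A(FT^1,L)$ has kernel $\Hom_A(FX,L)$, and its cokernel is dual to $\Hom_A(L,F(X[1]))$.
\end{proof}

For a module $M$, let $\Gr_e(M)$ be the variety of submodules with dimension vector $e$, and let $\chi$ denote the Euler characteristic. In variables $y=(y_1,\dots,y_n)$, put
$$\Sub_M(y)=\sum_e\chi(\Gr_e(M))\,y^e,\qquad \Quot_M(y)=y^{[M]}\Sub_M(y^{-1}).$$

\begin{lem}\label{newton}
Let $X$ be rigid. The maximum of $\langle\ind X,e\rangle$ over the monomials $y^e$ occurring in $\Sub_{I_i}$ is the $i$-th coordinate of $[FX]$.
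\end{lem}

\begin{proof}
Let $e$ be a vertex of the convex hull of the dimension vectors of submodules of $I_i$. If two submodules $L,L'$ have dimension vector $e$, then $[L+L']+[L\cap L']=2e$, which forces $L=L'$. So $y^e$ has coefficient $1$, and it is enough to maximize $\langle\ind X,[L]\rangle$ over the submodules $L$ of $I_i$. By Lemma \ref{AR},
$$\langle\ind X,[L]\rangle\le\hom(FX,L)\le\hom(FX,I_i).$$
Now let $L$ be the sum of the images of all maps $FX\to I_i$. Then the second inequality is an equality. As $F$ is full and $X$ is rigid, $\Hom_A(FX,F(X[1]))=0$. Hence $\Hom_A(L,F(X[1]))=0$, and the first inequality is an equality too.
\end{proof}

\section{The shift as a birational transformation}

Let $K=\CC(y_1,\dots,y_n)$ and $\omega=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n}$.

\begin{defn}
We denote by $\B_n$ the group of $\CC$-automorphisms of $K$ which send $\omega$ to $\pm\omega$.
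\end{defn}

Each $\theta\in N^*\otimes\RR=\RR^n$ defines a monomial valuation $v_\theta$ of $K$, given on Laurent polynomials by
$$v_\theta\Big(\sum a_ey^e\Big)=\min\{\langle\theta,e\rangle\mid a_e\ne0\}.$$
Projective space with its coordinate hyperplanes is log canonical, and its log canonical places are the toric divisors. This means that $\ord_E\omega\ge-1$ for every prime divisor $E$ on a normal model of $K$, with equality if and only if $\ord_E=v_w$ for a primitive vector $w\in\ZZ^n$ (see \cite[Section 1]{GHK}).

For $g\in\B_n$, define $\theta^g\in\RR^n$ by $\langle\theta^g,e\rangle=v_\theta(g(y^e))$. The map $\theta\mapsto\theta^g$ is continuous and positively homogeneous. By the preceding paragraph, $v_\theta\circ g=v_{\theta^g}$ when $\theta$ is a primitive integral vector, and hence for all $\theta$. So $\B_n$ acts on $\RR^n$ by homeomorphisms, on the right. We call this the tropical action.

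The main result of this section is the following.

\begin{thm}\label{realize}
The formula
$$\Phi(y^e)=y^{-e}\prod_{i=1}^n\Sub_{I_i}(y^{-1})^{\beta(e,[S_i])},\qquad e\in N,$$
defines an element $\Phi\in\B_n$ with the following properties.
\begin{itemize}
\item[$1.$] $(\ind X)^\Phi=\ind X[-1]$ for every rigid object $X$.
\item[$2.$] $\Phi$ has finite order if and only if $T[m]\cong T$ for some $m>0$.
\end{itemize}
\end{thm}

The proof takes three lemmas. We add variables $z^\theta$, for $\theta\in N^*$, and give $R=\CC[z^{\pm1}][[y]]$ the Poisson bracket
$$\{y^d,y^e\}=\beta(d,e)y^{d+e},\qquad\{z^\theta,y^d\}=\langle\theta,d\rangle z^\theta y^d,\qquad\{z^\theta,z^\eta\}=0.$$
For every object $X$, put
$$\vartheta_X=z^{-\ind X}\Quot_{FX}(y).$$
This is a cluster character with principal coefficients.

\begin{lem}\label{hall}
There is a series $h\in\CC[[y]]$ without constant term such that the automorphism $\Psi=\exp(-\{h,-\})$ of $R$ satisfies
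\begin{equation}\label{psi}
\Psi(\vartheta_X)=z^{-\ind X}\Sub_{F(X[1])}(y)\qquad\mbox{for all }X\in\C.
\end{equation}
\end{lem}

\begin{proof}
Let $\M$ be the stack of finite-dimensional $A$-modules, and let $H$ be its motivic Hall algebra, completed with respect to the dimension vector. We take coefficients in $\CC(s)$ by means of virtual Poincar\'e polynomials, so that the affine line has class $q=s^2$. In a product $ab$, the factor $a$ parametrizes the submodule. Let $H_{\rm reg}$ be the closed span, over the local ring $\CC[s]_{(s-1)}$, of the classes $[V\to\M]$ with $V$ a variety. We use two theorems of Joyce \cite{Jo}, in the form given in \cite[Section 5]{Br} for an arbitrary quiver with relations.
\begin{itemize}
\item[(J1)] $H_{\rm reg}$ is a subalgebra of $H$, and it is commutative modulo $s-1$.
\item[(J2)] The class $\mathbf 1=[\M\to\M]$ equals $\exp(\tilde h/(q-1))$ for some $\tilde h\in H_{\rm reg}$ without constant term.
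\end{itemize}
Adjoin commuting elements $z^\theta$ with $z^\theta a=q^{\langle\theta,d\rangle}az^\theta$ for $a$ of dimension vector $d$. The enlarged algebra $H_{\rm reg}[z^{\pm1}]$, again completed, is still commutative modulo $s-1$. By (J2), it is stable under conjugation by $\mathbf 1$.

Evaluating virtual Poincar\'e functions at $s=1$ gives a linear map $\int:H_{\rm reg}[z^{\pm1}]\to R$. It sends $[V\to\M]z^\theta$ to $\chi(V)y^dz^\theta$ when $V$ parametrizes modules of dimension vector $d$. The stack of extensions with given submodule $L$ and quotient $L'$ has class $q^{\ext(L',L)-\hom(L',L)}$. Stratify by this exponent and use Theorem \ref{known}(2). It follows that $\int$ is a ring homomorphism and that
$$\int\frac{ab-ba}{q-1}=\Big\{\int a,\int b\Big\}.$$
So for $h=\int\tilde h$ we have $\Psi(\int a)=\int\mathbf 1^{-1}a\,\mathbf 1$.

For a module $M$, let $\mathbf s_M$ and $\mathbf q_M$ be the classes in $H_{\rm reg}$ of the varieties of all submodules and of all quotients of $M$. Factoring a homomorphism through its image shows that $\mathbf q_M\mathbf 1$ is the class of the stack of pairs $(L,f:M\to L)$. In the same way, $\mathbf 1\,\mathbf s_M$ is the class of the stack of pairs $(L,f:L\to M)$. Over the strata of $\M$ on which the relevant Hom space has constant dimension, these stacks are vector bundles. Thus, with $\theta=\ind X$, Lemma \ref{AR} gives
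$$\mathbf q_{FX}\,\mathbf 1=z^\theta\,\mathbf 1\,\mathbf s_{F(X[1])}\,z^{-\theta}.$$
Therefore $\mathbf 1^{-1}z^{-\theta}\mathbf q_{FX}\,\mathbf 1=\mathbf s_{F(X[1])}z^{-\theta}$. Applying $\int$ gives (\ref{psi}).
\end{proof}

Put $t^e=y^ez^{-p(e)}$ for $e\in N$. Let $\iota$ be the involution of $\CC(y,z)$ which inverts all the variables.

\begin{lem}\label{twist}
The automorphism $\Psi$ induces an automorphism of $\CC(y,z)$. The composite $\iota\circ\Psi$ preserves $K$, restricts there to the map $\Phi$ of Theorem \ref{realize}, and this restriction lies in $\B_n$. Writing $\Phi$ also for $\iota\circ\Psi$, we have
\begin{equation}\label{phi}
\Phi(t^e)=t^{-e},\qquad\Phi(\vartheta_X)=t^{-[F(X[1])]}\,\vartheta_{X[1]}\quad\mbox{for all }X\in\C.
\end{equation}
\end{lem}

\begin{proof}
The elements $t^e$ Poisson commute with $h$, so $\Psi$ fixes them. Applying (\ref{psi}) to $X=T_i[1]$ and to $X=T_i$ gives
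$$\Psi(z^{[T_i]})=z^{[T_i]}\Sub_{I_i},\qquad\Psi^{-1}(z^{[T_i]})=z^{[T_i]}/\Quot_{P_i}.$$
Since $y^e=t^ez^{p(e)}$, we obtain
$$\Psi(y^e)=y^e\prod_i\Sub_{I_i}^{\,\beta(e,[S_i])},\qquad\Psi^{-1}(y^e)=y^e\prod_i\Quot_{P_i}^{\,-\beta(e,[S_i])}.$$
So $\Psi$ induces automorphisms of $\CC(y,z)$ and of $K$, and $\iota\circ\Psi$ is given on $K$ by the stated formula.

The derivation $\{y^d,-\}$ of $\CC[[y]]$ has divergence $\beta(d,d)y^d=0$ with respect to $\omega$. Hence $\Psi$ preserves $\omega$ as a formal logarithmic form. The Jacobian of $\Psi$ with respect to $\omega$ is thus a rational function with Taylor expansion $1$, so it equals $1$. As $\iota$ sends $\omega$ to $(-1)^n\omega$, we get $\Phi\in\B_n$.

The first equality in (\ref{phi}) is clear. For the second, put $d=[F(X[1])]$. By (\ref{psi}) and (\ref{palu}),
$$\Phi(\vartheta_X)=z^{\ind X}y^{-d}\Quot_{F(X[1])}(y)=z^{\ind X+\ind X[1]}y^{-d}\vartheta_{X[1]}=t^{-d}\vartheta_{X[1]}.\qedhere$$
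\end{proof}

\begin{lem}\label{order}
If $m>0$ is even and $T_i[m]\cong T_i$ for all $i$, then $\Phi^m$ is the identity on $K$.
\end{lem}

\begin{proof}
For $X\in\C$, put $a(X)=\sum_{j=1}^m(-1)^j[F(X[j])]\in N$. Given a triangle, apply $\Hom(T_i,-)$ to it. Since $T_i[m]\cong T_i$, the ranks of the maps in the long exact sequence are periodic. As $m$ is even, it follows that $a$ is additive on triangles. In particular $a(X[1])=-a(X)$, and $a(X)=\bar a(\ind X)$, where $\bar a:N^*\to N$ is the linear map with $\bar a([T_i])=a(T_i)$. By (\ref{palu}) and the density of $F$, we get $\bar a\circ p=0$.

Iterating (\ref{phi}) gives $\Phi^m(t^e)=t^e$ and $\Phi^m(\vartheta_X)=t^{-a(X)}\vartheta_{X[m]}$. Now $\vartheta_{T_i[1]}=z^{[T_i]}$, so $\Phi^m(z^\theta)=t^{\bar a(\theta)}z^\theta$ for all $\theta$. Hence $\Phi^m(y^e)=t^{\bar a(p(e))}y^e=y^e$.
\end{proof}

\textbf{Proof of Theorem \ref{realize}}.
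We have $\Phi\in\B_n$ by Lemma \ref{twist}. Let $X$ be rigid and $\theta=\ind X$. By Lemma \ref{newton}, the number $-v_\theta(\Sub_{I_i}(y^{-1}))$ is the $i$-th coordinate of $[FX]$. Therefore
$$v_\theta(\Phi(y^e))=-\langle\theta,e\rangle-\beta(e,[FX])=\langle p([FX])-\theta,e\rangle=\langle\ind X[-1],e\rangle,$$
which proves (1). If $\Phi^m$ is the identity, then (1) and Theorem \ref{known}(1) give $T[m]\cong T$. Conversely, if $T$ is periodic, then some even power of the shift fixes every $T_i$, and Lemma \ref{order} applies. \hfill$\square$

\section{Finite groups of volume preserving transformations}

Finite subgroups of $\B_n$ can be arbitrarily large, since $\B_n$ contains the translations of the torus. Their tropical actions cannot.

\begin{thm}\label{finite}
For every $n$ there is an integer $c(n)$ such that each finite subgroup $G\subset\B_n$ has a subgroup of index at most $c(n)$ whose tropical action is trivial.
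\end{thm}

We use the terminology of \cite{KM} and the following results.
\begin{itemize}
\item[(M1)] A projective log canonical pair has a crepant $\QQ$-factorial dlt modification whose exceptional divisors are log canonical places \cite{KK}.
\item[(M2)] A projective $\QQ$-factorial dlt pair $(V,\Delta)$ such that $K_V+\Delta$ has numerical dimension zero has a minimal model, on which the log canonical divisor is numerically trivial \cite{Go}.
\item[(M3)] Let a finite group $G$ act on a projective klt variety. Then there is an equivariant terminalization, and it extracts only divisors of discrepancy at most $0$. If the variety is uniruled, an equivariant minimal model program starting from it ends with a $G$-Mori fibre space \cite{Pr}.
\item[(M4)] Terminal Fano varieties of a given dimension form a bounded family \cite{Bi}.
\end{itemize}

\begin{lem}\label{model}
Let $G\subset\B_n$ be finite. There is a projective klt model $Y$ of $K$ on which $G$ acts regularly and such that $\omega$ vanishes along no prime divisor of $Y$.
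\end{lem}

\begin{proof}
Take the closure of the graph of all elements of $G$, viewed as birational self-maps of $\mathbb P^n$, and resolve it equivariantly. This gives a smooth projective $G$-variety $W$ with a birational morphism to $\mathbb P^n$, on which $\Div\omega$ has simple normal crossing support. Write $\Div\omega=Z-D$, where $Z$ and $D$ are effective and have no common component. Then $D$ is reduced, and $Z$ is exceptional over $\mathbb P^n$. So $K_W+D\sim Z$ has numerical dimension zero.

Let $\pi:W\to V=W/G$ be the quotient. For a prime divisor $P$ over $V$, let $r_P$ be its ramification index in $K$. We have $K_W+D=\pi^*(K_V+\Delta)$, where the coefficient of $P$ in $\Delta$ is $1$ if $P$ lies under $D$, and is $1-1/r_P$ otherwise. The pair $(V,\Delta)$ is log canonical \cite[Proposition 5.20]{KM}. Moreover $K_V+\Delta\sim_\QQ Z_V$, where $Z_V$ is the effective $\QQ$-divisor with $\pi^*Z_V=Z$. In particular, $K_V+\Delta$ has numerical dimension zero.

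Apply (M1) and then (M2). We obtain a $\QQ$-factorial dlt pair $(V',\Delta')$ with $K_{V'}+\Delta'\equiv0$. Each prime divisor of $V'$ is either a divisor of $V$ or a log canonical place of $(V,\Delta)$. The transform of $Z_V$ on $V'$ is effective and numerically trivial, so it is zero.

Let $Y$ be the normalization of $V'$ in $K$. The group $G$ acts on it. A prime divisor $E$ of $Y$ is either a divisor of $W$ which is not a component of $Z$, or a log canonical place of $(W,D)$. In the first case $\ord_E\omega\le0$. In the second case the centre of $E$ is a stratum of $D$, which is not contained in $Z$, so $\ord_E\omega=-1$.

Finally, $K_Y$ is the pull-back of $K_{V'}+\Gamma$, where $\Gamma=\sum_P(1-1/r_P)P$. We have $\Gamma\le\Delta'$ and $\lfloor\Gamma\rfloor=0$. So $(V',\Gamma)$ is klt, and hence so is $Y$.
\end{proof}

\begin{lem}\label{orbit}
For every $n\ge1$ there is an integer $b(n)$ such that each finite subgroup $G\subset\B_n$ has an orbit of size at most $b(n)$ on the primitive vectors of $\ZZ^n$.
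\end{lem}

\begin{proof}
Let $Y$ be as in Lemma \ref{model}. The divisor $D_Y=-\Div_Y\omega$ is effective and $\QQ$-Cartier. For a divisor $E$ over $Y$, the number $\ord_E\omega$ is the discrepancy of $E$ with respect to $(Y,D_Y)$, so it is at most the discrepancy of $E$ with respect to $Y$. Hence $\omega$ vanishes along no divisor of an equivariant terminalization of $Y$.

The minimal model program extracts no divisors. So (M3) gives a $G$-Mori fibre space $U\to S$, with $U$ terminal, such that $D_U=-\Div_U\omega$ is effective. Every component of $D_U$ defines a valuation $v_w$ with $w$ primitive.

A general fibre $U_s$ is a terminal Fano variety of dimension $f$, where $1\le f\le n$, and $D_U|_{U_s}\sim-K_{U_s}$. By (M4), there are integers $r$ and $v$, depending only on $n$, such that $rK_{U_s}$ is Cartier and $(-K_{U_s})^f\le v$. Each component of $D_U|_{U_s}$ has positive integral degree with respect to $-rK_{U_s}$. So this divisor is nonzero and has at most $r^{n-1}v$ components. Thus the components of $D_U$ which dominate $S$ form a nonempty $G$-stable set with at most $b(n)=r^{n-1}v$ elements.
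\end{proof}

\textbf{Proof of Theorem \ref{finite}}.
We use induction on $n$, with $c(0)=1$ and $c(n)=b(n)c(n-1)$. By Lemma \ref{orbit}, a subgroup $G_1$ of index at most $b(n)$ fixes a primitive vector $w$. After a monomial change of coordinates, we may assume that $w=(0,\dots,0,1)$.

The group $G_1$ acts on the residue field $\CC(y_1,\dots,y_{n-1})$ of $v_w$. It preserves up to sign the residue of $\omega$, which is the standard volume form of this field. So it acts through a finite subgroup of $\B_{n-1}$. By induction, a subgroup $G_2\subset G_1$ of index at most $c(n-1)$ has trivial tropical action on $\RR^{n-1}$. We show that $G_2$ acts trivially on $\RR^n$.

Let $g\in G_2$. Expanding in powers of $y_n$, write
$$g(y_i)=y_n^{\delta_{in}}\big(h_i+O(y_n)\big),\qquad 0\ne h_i\in\CC(y_1,\dots,y_{n-1}).$$
If $\sigma>0$ and $u\in\RR^{n-1}$ is small compared with $\sigma$, then
$$v_{(u,\sigma)}(g(y_i))=\delta_{in}\sigma+v_u(h_i).$$
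For $i<n$, the function $h_i$ is the image of $y_i$ under the action of $g$ on the residue field, so $v_u(h_i)=u_i$. Therefore
$$(u,\sigma)^g=(u,\sigma+v_u(h_n)).$$
Let $l$ be the order of $g$. For sufficiently small $u$ we can apply this formula $l$ times, and obtain $(u,1)=(u,1+l\,v_u(h_n))$. So $v_u(h_n)=0$, and $g$ fixes a neighbourhood of $w$ pointwise. By Newman's theorem \cite{Ne}, a periodic homeomorphism of a connected manifold which fixes a nonempty open set pointwise is the identity. Hence $g$ acts trivially on $\RR^n$. \hfill$\square$

\section{Periods of the shift}

We now prove the main result, which contains Theorem \ref{intro}. The constant $c(n)$ is that of Theorem \ref{finite}.

\begin{thm}\label{main}
Let $\C$ be a Hom-finite $2$-Calabi-Yau triangulated category over $\CC$, and let $T$ be a basic cluster tilting object with $n$ indecomposable summands. The following conditions are equivalent.
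\begin{itemize}
\item[$1.$] There is an object $M$ which generates $\C$ as a thick subcategory and satisfies $M[m]\cong M$ for some $m>0$.
\item[$2.$] The numbers $\dim\Hom(T,T[j])$, $j\in\ZZ$, are bounded.
\item[$3.$] $T[m]\cong T$ for some $m>0$.
\item[$4.$] The birational transformation $\Phi$ has finite order.
\item[$5.$] There is $k$ with $1\le k\le c(n)$ such that $[k]$ fixes every rigid object and every cotorsion pair.
\end{itemize}
\end{thm}

\begin{proof}
$1\Rightarrow2$. Consider the condition on a pair of objects $(X,Y)$ that the numbers $\dim\Hom(X,Y[j])$ be bounded. It defines a thick subcategory in each variable, and it holds for $(M,M)$. So it holds for $(T,T)$.

$2\Rightarrow3$. An indecomposable object $X$ either lies in $\add T[1]$, or has the index given by the minimal projective presentation of $FX$. The modules $F(T_i[j])$ have bounded dimension, so the objects $T_i[j]$ have only finitely many indices. By Theorem \ref{known}(1), they fall into finitely many isomorphism classes.

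$3\Rightarrow4$. This is Theorem \ref{realize}(2).

$4\Rightarrow5$. Apply Theorem \ref{finite} to the group generated by $\Phi$. There is $k$ with $1\le k\le c(n)$ such that $\Phi^k$ has trivial tropical action. If $X$ is rigid, then Theorem \ref{realize}(1) gives
$$\ind X[-k]=(\ind X)^{\Phi^k}=\ind X.$$
So $X[k]\cong X$ by Theorem \ref{known}(1). Corollary \ref{pairs} gives the assertion on cotorsion pairs.

$5\Rightarrow1$. Take $M=T$.
\end{proof}

\begin{rem}
The bound has to depend on $n$. In the cluster category of type $A_n$ with $n\ge2$, the shift rotates an $(n+3)$-gon by one step, and has order $n+3$ on rigid objects.
\end{rem}

The next example illustrates the construction for quivers with a loop.

\begin{exm}
Let $Q$ have an arrow $2\to1$ and a loop $\varepsilon$ at $1$. For $\ell\ge1$, let $\C$ be the generalized cluster category \cite{Am} of $Q$ with potential $\varepsilon^{\ell+1}$. With suitable conventions, $A$-modules are the representations of $Q$ with $\varepsilon^\ell=0$. Then $\beta([S_1],[S_2])=1$, and
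$$\Sub_{I_1}=\sum_{j=0}^{\ell}y_1^j(1+y_2)^j,\qquad\Sub_{I_2}=1+y_2.$$
In the coordinates $a=y_1$ and $b=y_2^{-1}$, the transformation $\Phi$ is
$$(a,b)\mapsto(a',b'),\qquad a'=\frac{1+b}{a},\qquad b'=\frac{1+a'+\cdots+a'^{\,\ell}}{b}.$$
It has order $5$, $3$ and $4$ for $\ell=1$, $2$ and $3$ respectively, and infinite order for $\ell\ge4$. So the shift is periodic exactly when $\ell\le3$.
\end{exm}

\section{Mutations}

Let $D$ be a basic rigid object and $\D=\add D$. Let $(\X,\Y)$ be a cotorsion pair whose core contains $\D$. Following \cite{ZZ1,ZZ2}, its $\D$-mutation is the cotorsion pair
$$\mu_\D(\X,\Y)=\Big((\D*\X[1])\cap{}^\perp(\D[1]),\ (\D*\Y[1])\cap{}^\perp(\D[1])\Big).$$
The core of this pair again contains $\D$, so $\mu_\D$ can be iterated.

\begin{thm}\label{mutation}
Let $D$ have $r$ indecomposable summands. Suppose that some cluster tilting object containing $D$ has a finite orbit under $\mu_\D$. Then $\mu_\D$ has order at most $c(n-r)$ on the set of all cotorsion pairs whose core contains $\D$.
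\end{thm}

\begin{proof}
By \cite{ZZ2}, these cotorsion pairs correspond bijectively to the cotorsion pairs of $\C_D$. Under this bijection $\mu_\D$ becomes the shift of $\C_D$; see also the proof of \cite[Proposition 5.9]{ZZ1}. By hypothesis, the $2$-Calabi-Yau category $\C_D$ has a periodic basic cluster tilting object. It has $n-r$ indecomposable summands by Theorem \ref{known}(1). Now apply Theorem \ref{main} to $\C_D$.
\end{proof}

Thus the order of a mutation of cotorsion pairs is either infinite or bounded in terms of the number of summands which it moves.

We turn to cluster algebras. Let $B$ be a skew-symmetrizable integral $n\times n$ matrix, and consider the $Y$-pattern in $K$ with initial seed $(y,B)$ \cite{FZ2}. The mutation at $k$ is given by
$$y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{\max(b_{kj},0)}(1+y_k)^{-b_{kj}}\quad(j\ne k).$$
The cluster modular group $\Gamma_B$ \cite{FG} consists of the automorphisms $y_i\mapsto y'_{\sigma(i)}$ of $K$, where $(y',B')$ is a seed of the pattern and $\sigma$ is a permutation with $b'_{\sigma(i)\sigma(j)}=b_{ij}$ for all $i,j$.

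\begin{thm}\label{modular}
Every finite subgroup of $\Gamma_B$ has order at most $c(n)$.
\end{thm}

\begin{proof}
A mutation sends $\omega$ to $-\omega$, so $\Gamma_B\subset\B_n$. By Theorem \ref{finite}, it is enough to show that the tropical action of $\Gamma_B$ is faithful.

Let $g\in\Gamma_B$ be given by $(y',B')$ and $\sigma$. By the separation formula \cite[Proposition 3.13]{FZ2}, each $y'_j$ is the product of the monomial $y^{c_j}$, where $c_j$ is its $c$-vector, and of powers of $F$-polynomials. These polynomials have constant term $1$ \cite{GHKK}. So $v_\theta(y'_j)=\langle\theta,c_j\rangle$ whenever all coordinates of $\theta$ are positive. If $g$ has trivial tropical action, it follows that $c_{\sigma(i)}$ is the $i$-th standard basis vector for all $i$. By the synchronicity theorem \cite{Nak}, a periodicity of the $c$-vectors is also a periodicity of the $Y$-seeds. Hence $y'_{\sigma(i)}=y_i$ for all $i$, and $g$ is the identity.
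\end{proof}

\begin{cor}
Consider a sequence of mutations which takes $B$ to itself up to a permutation. If the $Y$-system obtained by repeating this sequence is periodic, then it returns to its initial values after at most $c(n)$ repetitions. In particular, a cluster Donaldson-Thomas transformation of finite order has order at most $c(n)$.
\end{cor}

\end{document}
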